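\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Ann}{{\mathbb{A}}}
\newcommand{\Kh}{{\mathrm{Kh}}}
\newcommand{\br}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Crossing numbers of periodic links]{Crossing numbers of periodic links \\ with adequate quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is the crossing number of a link of period $m$ at least $m$ times that of
its quotient? We show that it is, for every period and every position of
the axis, whenever the quotient is \emph{adequate}. This includes all
alternating quotients. For an arbitrary periodic knot, we prove the
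corresponding bound on the degrees of the colored Jones polynomials of the
quotient, taken mod $2$ if $m$ is even.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\rho$ be the rotation of $S^3$ through $2\pi/m$ about an unknotted
circle $\alpha$, where $m \geq 2$. A link $L$ disjoint from $\alpha$ has
\emph{period} $m$ if $\rho(L)=L$. The orbit space of $\rho$ is again $S^3$,
and the image $\overline{L}$ of $L$ is called the \emph{quotient} link. We
orient $\overline{L}$ arbitrarily and give $L$ the lifted orientation. We
write $c(L)$ for the crossing number of $L$. For a diagram $D$, we write
$c(D)$ for the number of crossings, $c_+(D)$ and $c_-(D)$ for the numbers of
positive and negative ones, and $w(D)=c_+(D)-c_-(D)$ for the writhe.

Edmonds proved that a periodic knot $K$ has an invariant Seifert surface of
minimal genus \cite{edmonds}. It follows that the genus of $K$ is at least
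$m$ times that of $\overline{K}$. The corresponding problem for diagrams is
to decide whether
\begin{equation}\label{eq:question}
c(L) \: \geq \: m \, c(\overline{L}).
\end{equation}
This is clear if some minimal diagram of $L$ is invariant under the rotation.
Boyle \cite{boyle} and Costa and Quach Hongler \cite{costa-quach} found such
diagrams for prime alternating knots of odd prime period, using the flyping
theorem. In general, however, nothing forces a minimal diagram to display the
symmetry. To our knowledge, (\ref{eq:question}) has been open even when
$\overline{L}$ is an alternating knot.

We prove (\ref{eq:question}) for all periodic links whose quotient is
adequate. This class, defined in Section \ref{sec:states}, contains the
alternating links. We make no assumption on $L$ itself, on the period, or on
the way the quotient winds around the axis.

\begin{theorem}\label{thm:main}
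Let $L$ be a link of period $m$. Let $F$ be any diagram of $L$, and let $G$
be a diagram of $\overline{L}$.
\begin{itemize}
\item[(a)] If $G$ is $A$--adequate, then $c_-(F) \geq m\, c_-(G)$.
\item[(b)] If $G$ is $B$--adequate, then $c_+(F) \geq m\, c_+(G)$.
\end{itemize}
Consequently, if $\overline{L}$ is adequate, then
$c(L) \geq m\, c(\overline{L})$.
\end{theorem}

The bound is attained for every adequate quotient and every $m$; see Section
\ref{sec:examples}. We do not settle (\ref{eq:question}) for arbitrary
quotients. For these we prove a statement about the colored Jones
polynomials $J_{\overline{K}}(n,q)$, normalized to equal $1$ on the unknot.

\begin{theorem}\label{thm:slopes}
Let $K$ be a knot of period $m$, and let $F$ be any diagram of $K$. Let
$d_+(n)$ and $d_-(n)$ be the highest and lowest degrees of
$J_{\overline{K}}(n,q)$, with coefficients reduced mod $2$ if $m$ is even.
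Then
$$ d_+(n) \: \leq \: \frac{c_+(F)}{2m}\, n^2 + O(n), \qquad
   d_-(n) \: \geq \: -\frac{c_-(F)}{2m}\, n^2 - O(n). $$
\end{theorem}

Thus, for odd $m$, the Jones diameter of $\overline{K}$ is at most
$2c(K)/m$. Without a symmetry, the analogous bound on the Jones diameter is
classical; see \cite{kalfagianni-lee}.

The argument for both theorems has four parts.
\begin{enumerate}
\item Add parallel copies of the axis to a periodic diagram. This breaks the
symmetry, but the rotation still gives an endomorphism of the Khovanov
complex (Lemma \ref{lemma:map}).
\item Show that a combination of the traces of these endomorphisms recovers
the Kauffman bracket of the quotient, with $A$ replaced by $A^m$
(Proposition \ref{prop:trace}).
\item Apply this to the $n$--cable of $L$. In any diagram, the copies of the
axis account for only $O(n)$ crossings (Lemma \ref{lemma:degree}).
\item Compare the coefficients of $n^2$, using the known degree of an
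adequate cable (Lemma \ref{lemma:adequate}).
\end{enumerate}

The closest antecedent of part (2) is Murasugi's congruence between the Jones
polynomials of a link of prime period and its quotient \cite{murasugi}. The
action of a period on Khovanov homology has been studied by Politarczyk
\cite{politarczyk} and by Stoffregen and Zhang \cite{stoffregen-zhang}, among
others. The use of kinks and cables in parts (3) and (4) follows Stong
\cite{stong} and Lickorish \cite[Chapter 5]{lickorish}.

\section{States and Khovanov homology}\label{sec:states}

A \emph{state} $s$ of a diagram $D$ selects the $A$-- or $B$--resolution of
every crossing. Let $\sigma(s)$ be the number of $A$--resolutions minus the
number of $B$--resolutions, and let $|s|$ be the number of resulting circles.
We normalize the Kauffman bracket by
$$ \br{D} \:=\: \sum_s A^{\sigma(s)} \delta^{|s|}, \qquad
\delta = -A^2-A^{-2}. $$
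It is an invariant of the link with its blackboard framing. Let $v_A(D)$ be
the number of circles in the all--$A$ state, and let $D^n$ be the blackboard
$n$--cable of $D$. Then $c(D^n)=n^2c(D)$ and $v_A(D^n)=n\,v_A(D)$.

\begin{define}
A diagram is \emph{$A$--adequate} if, in the all--$A$ state, the two arcs
that replace any crossing lie on different circles. The all--$B$ state
defines \emph{$B$--adequacy} in the same way. A link is \emph{adequate} if it
has a diagram with both properties.
\end{define}

Reflection exchanges the two properties. Adding a positive kink preserves
$A$--adequacy, since the $A$--resolution of the kink splits off a new circle.

\begin{lemma}[Lickorish--Thistlethwaite \cite{lick-thistle}]
\label{lemma:adequate}
If $G$ is $A$--adequate and $n \geq 1$, then the highest term of $\br{G^n}$
is $\pm A^{c(G)n^2+2v_A(G)n}$.
\end{lemma}

A proof can also be found in \cite[Chapter 5]{lickorish}.

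We need one more formula from skein theory. Define polynomials $S_n(z)$ by
$S_0=1$, $S_1=z$ and $S_{n+1}=zS_n-S_{n-1}$. With the period $m$ fixed, put
$$ S_{m-1}(z)=\sum_{\ell=0}^{m-1} \kappa_\ell\, z^\ell, \qquad
\Delta = S_{m-1}(\delta), \qquad \delta_m=-A^{2m}-A^{-2m}. $$
The highest term of $\Delta$ is $\pm A^{2m-2}$. Let $Z_{k,\ell}$ be obtained
from the two-crossing diagram of the Hopf link by taking $k$ parallel copies
of one component and $\ell$ of the other. An unknot decorated by $S_{m-1}$
has bracket $\Delta$, and each meridian added to it multiplies the bracket by
$\delta_m$ \cite[Chapters 13 and 14]{lickorish}. In other words,
\begin{equation}\label{eq:hopf}
\sum_{\ell} \kappa_\ell\, \br{Z_{k,\ell}} \:=\: \Delta\, \delta_m^{\,k}.
\end{equation}

\medskip

Let $C(D)$ be the Khovanov complex of $D$ over $\FF_2$ \cite{khovanov}, and
let $\Kh(D)$ be its homology. We use a framed grading, as in \cite{viro}. A
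generator is a state $s$ with a label $\mathbf{1}$ or $\mathbf{x}$ on each
circle. Its bidegree is $(a,b)$, where
$$ a=\sigma(s), \qquad b=\sigma(s)+2(\#\mathbf{x}-\#\mathbf{1}). $$
The differential has bidegree $(-2,0)$. In terms of the usual homological and
quantum gradings $(i,j)$, we have $a=w-2i$ and $b=3w-2j$. Hence an isotopy
between diagrams of equal writhe induces an isomorphism of bidegree zero.
Changing an $A$--resolution to a $B$--resolution lowers $\sigma$ by $2$ and
adds at most one circle. Therefore every generator satisfies
\begin{equation}\label{eq:top}
b \:\leq\: c(D)+2v_A(D).
\end{equation}

We use the following results of Bar-Natan \cite[Sections 4--8]{bar-natan};
see also \cite{jacobsson, khovanov:cobordisms}.
\begin{itemize}
\item[(K1)] Complexes are also defined for tangle diagrams, compatibly with
gluing. A chain map between complexes of tangles extends by the identity to
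any larger diagram. The complex of a diagram with a chosen crossing is the
cone of the saddle map from its $A$--resolution to its $B$--resolution.
\item[(K2)] An orientable cobordism of links or tangles induces a homogeneous
chain map, compatibly with composition and gluing. Cobordisms that are
isotopic rel boundary induce chain homotopic maps.
\end{itemize}
The usual sign ambiguity in (K2) disappears over $\FF_2$, and orientations
only affect overall grading shifts. A planar isotopy acts by the obvious
identification of generators. The birth of a circle gives it the label
$\mathbf{1}$. The death of a circle acts by $\mathbf{x}\mapsto 1$ and
$\mathbf{1}\mapsto 0$.

\medskip

Finally, we choose a trace. Let $\varphi$ be an endomorphism of a
finite-dimensional $\FF_2$--vector space $W$. If $m$ is even, set $R=\FF_2$
and let $\tau(\varphi)\in R$ be the ordinary trace. If $m$ is odd, set
$R=\CC$ and let $\tau(\varphi)$ be the Brauer trace. That is, fix an
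injective homomorphism $\overline{\FF}_2^{\,\times}\to\CC^\times$, and add up
the images of the nonzero eigenvalues of $\varphi$, with multiplicity. In
both cases $\tau$ is invariant under conjugation and has the following
properties.
\begin{itemize}
\item[(T1)] $\tau(\mathrm{id}_W)=\dim W$.
\item[(T2)] If $W'$ is an invariant subspace, then
$\tau(\varphi)=\tau(\varphi|_{W'})+\tau(\varphi|_{W/W'})$.
\item[(T3)] Suppose that $d>1$ divides $m$, that
$W=W_1\oplus\dots\oplus W_d$, and that $\varphi(W_i)\subset W_{i+1}$, with
indices mod $d$. Then $\tau(\varphi)=0$.
\end{itemize}
Only (T3) for odd $m$ needs comment. In that case $\overline{\FF}_2$ contains
an element $\zeta$ of order $d$. Scaling $W_i$ by $\zeta^i$ conjugates
$\varphi$ to $\zeta\varphi$. So $\tau(\varphi)$ is unchanged by
multiplication by a nontrivial root of unity, and must vanish.

From now on, Kauffman brackets are read in $R[A^{\pm1}]$. We write $\deg$ for
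the highest degree in this ring, with $\deg 0=-\infty$. For a chain map
$\varphi\colon C(D)\to C(D)$ of bidegree zero, define
$$ \Lambda(\varphi) \:=\: \sum_{a,b} (-1)^{(b-a)/2}\,
\tau\big(\varphi|_{C_{a,b}(D)}\big)\, A^b. $$
By (T1), $\Lambda(\mathrm{id})=\br{D}$. By (T2), applied to cycles and
boundaries, $\Lambda(\varphi)$ can equally be computed from the induced map
on $\Kh(D)$. In particular, if $A^b$ occurs in $\Lambda(\varphi)$, then
$\Kh_{a,b}(D)\neq 0$ for some $a$.

\section{The trace of the rotation}\label{sec:trace}

Take $\alpha$ to be the vertical axis of $\mathbb{R}^3$ together with
$\infty$. Let $\Ann$ be a round annulus about the origin in the horizontal
plane, and let $U=\Ann\times[-1,1]$. For a diagram $D$ in $\Ann$, let
$\widetilde{D}$ be its preimage under the covering
$(r,\theta)\mapsto(r,m\theta)$. Every link of period $m$ has a diagram
$\widetilde{D}$, where $D$ is a diagram of the quotient.

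Choose a thin sector in which $\widetilde{D}$ consists of concentric arcs. In
this sector, add $\ell$ \emph{rings}: meridians of the solid torus $U$, lying
just outside $U$. We tilt them so that they project to disjoint ovals, each
passing over all the arcs and then back under all of them. Call the resulting
diagram $E=E_\ell(D)$. The rings are $\ell$ parallel copies of $\alpha$, with
framing zero.

For a state $v$ of $\widetilde{D}$, let $E^v$ be obtained from $E$ by
resolving the crossings of $\widetilde{D}$ according to $v$. The crossings on
the rings are left alone. Turning $U$ through the angle $2\pi/m$, while the
rings stay still, is an isotopy from $E^v$ to $E^{\rho v}$. We call it the
\emph{turn}.

The construction in the next lemma is the device used by Bar-Natan for the
third Reidemeister move \cite{bar-natan}. Filtered maps of this kind also
appear in \cite{mww}.

\begin{lemma}\label{lemma:map}
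Filter $C(E)$ by the number of $B$--resolutions at crossings of
$\widetilde{D}$. There is a filtered chain map $g\colon C(E)\to C(E)$ of
bidegree zero whose associated graded map is a direct sum of maps
$g^v\colon C(E^v)\to C(E^{\rho v})$, each induced by the turn.
\end{lemma}

\begin{proof}
Up to homotopy of isotopies, the turn can be performed in two stages. First
slide the rings through the angle $-2\pi/m$, keeping $U$ fixed. Then rotate
the whole picture through $2\pi/m$. The second stage is a planar isotopy, so
it just relabels the generators.

In the first stage, the rings pass across one fundamental domain of
$\widetilde{D}$. After putting $D$ in general position, we can cut this
domain along radial segments into elementary tangles. Each consists of
through strands and at most one cup, cap or crossing. For such a tangle $e$,
write $Xe$ and $eX$ for $e$ together with the rings, before and after they
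pass across it. If $e$ has no crossing, the slide is a sequence of
Reidemeister II moves. It induces a map $C(Xe)\to C(eX)$ of bidegree zero.

Suppose that $e$ has a crossing, with resolutions $e_A$ and $e_B$. We have
slide maps
$$ \varphi_A\colon C(Xe_A)\to C(e_AX), \qquad
   \varphi_B\colon C(Xe_B)\to C(e_BX), $$
and saddle maps $f\colon C(Xe_A)\to C(Xe_B)$ and
$f'\colon C(e_AX)\to C(e_BX)$. The saddle move takes place inside $U$, and
the rings move outside $U$. So performing the two in either order gives
isotopic cobordisms. These cobordisms are unions of disks and annuli, hence
orientable. By (K2), there is a homotopy $h$ with
$$ f'\varphi_A+\varphi_B f \:=\: \partial h+h\partial . $$
We may take $h$ homogeneous. By (K1), the complexes $C(Xe)$ and $C(eX)$ are
the cones of $f$ and $f'$. Therefore
$$ \begin{pmatrix} \varphi_A & 0 \\ h & \varphi_B \end{pmatrix}
\colon C(Xe)\longrightarrow C(eX) $$
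is a chain map of bidegree zero. The entry $h$ raises the number of
$B$--resolutions on $\widetilde{D}$ by one, so it does not appear in the
associated graded map.

Extend each of these local maps by the identity. Compose them in order, and
follow the result by the planar rotation. This defines $g$. On the summand
$C(E^v)$ of the associated graded complex, it is the composition of the slide
maps for the resolved tangles with the planar rotation, as required.
\end{proof}

The states of $\widetilde{D}$ fixed by $\rho$ are exactly the lifts of states
of $D$. For a state $s$ of $D$, let $k(s)$ and $t(s)$ be the numbers of its
circles that are essential and trivial in $\Ann$, respectively. An essential
circle lifts to one circle, and a trivial circle lifts to $m$ circles.

\begin{lemma}\label{lemma:fixed}
If $v$ is the lift of a state $s$ of $D$, then
$\Lambda(g^v)=\delta_m^{\,t(s)}\,\br{Z_{k(s),\ell}}$.
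\end{lemma}

\begin{proof}
Write $k=k(s)$ and $t=t(s)$. By an isotopy in $U$, make the essential circles
of $s$ round and concentric, and make the trivial circles bound small
disjoint disks whose lifts avoid the sector containing the rings. This
isotopy lifts to a $\rho$--equivariant one. By (K2), it induces an
isomorphism on homology that commutes with the turn. The isomorphism has
bidegree zero: no component of either diagram crosses itself, so both writhes
are determined by linking numbers. We may therefore assume that the circles
are already in this position. We compute $\Lambda(g^v)$ on homology.

Let $H=\Kh(Z_{k,\ell})$, and let $\Omega$ be the set of $mt$ small circles.
Then
$$ \Kh(E^v) \:=\: \bigoplus_{P\subset\Omega} H_P, $$
where $H_P$ is the copy of $H$ in which the circles in $P$ are labeled
$\mathbf{1}$ and the other small circles are labeled $\mathbf{x}$.

During the turn, the small disks stay disjoint from one another and from the
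rest of the link. So, by (K2), the turn commutes with the births and deaths
of the small circles. It fixes $Z_{k,\ell}$ setwise at all times, so it
induces the identity on $H$.

Every element of $H_P$ is in the image of the births of the circles in $P$.
Hence $g^v(H_P)$ lies in the sum of those $H_Q$ with $Q\supset\rho P$. Its
component in $H_{\rho P}$ is read off by the deaths of the remaining small
circles. Hence the component $H_P\to H_{\rho P}$ of $g^v$ is the identity of
$H$.

Now filter by the size of $P$. By (T2) and (T3), only the $\rho$--invariant
subsets $P$ contribute to $\Lambda(g^v)$. Such a subset amounts to a choice
of one label for each of the $t$ orbits, and each orbit shifts $b$ by
$\pm 2m$. By (T1),
$$ \Lambda(g^v) \:=\: (-1)^{mt}\,(A^{2m}+A^{-2m})^t\,\br{Z_{k,\ell}}. $$
Finally, $(-1)^{m}=-1$ in $R$, whether $m$ is odd or even.
\end{proof}

\begin{proposition}\label{prop:trace}
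Let $D$ be a diagram in $\Ann$. For $0\leq\ell\leq m-1$, let $g_\ell$ be the
endomorphism of $C(E_\ell(D))$ given by Lemma \ref{lemma:map}. Then
$$ \sum_{\ell} \kappa_\ell\,\Lambda(g_\ell)
\:=\: \Delta\cdot\br{D}\big|_{A\mapsto A^m}. $$
\end{proposition}

\begin{proof}
By (T2), we may compute $\Lambda(g_\ell)$ on the associated graded complex.
There the summand $C(E^v)$ appears with both gradings shifted by $\sigma(v)$.
By (T3), only the states with $\rho v=v$ contribute. The lift of $s$ has
$\sigma=m\sigma(s)$, so Lemma \ref{lemma:fixed} gives
$$ \Lambda(g_\ell) \:=\: \sum_s A^{m\sigma(s)}\,\delta_m^{\,t(s)}\,
\br{Z_{k(s),\ell}}. $$
By (\ref{eq:hopf}), it follows that
$$ \sum_\ell \kappa_\ell\,\Lambda(g_\ell)
\:=\: \Delta\sum_s A^{m\sigma(s)}\,\delta_m^{\,t(s)+k(s)}. $$
The last sum is the state sum for $\br{D}$, with $A^m$ in place of $A$.
\end{proof}

This computation shows why the rings are needed. Without them, an essential
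circle would contribute $\delta$ while a trivial circle contributes
$\delta_m$. The trace would then depend on the position of the axis, and
adequacy of the quotient would give no evident control of its degree.

When $m$ is a power of a prime $p$, counting orbits of states gives
$$ \sum_\ell \kappa_\ell\,\br{E_\ell(D)} \:\equiv\:
\Delta\cdot\br{D}\big|_{A\mapsto A^m} \pmod p $$
for the integral brackets. This congruence is enough to prove Theorem
\ref{thm:main} for such $m$. Khovanov homology allows us to treat all
periods, and to keep integer coefficients when $m$ is odd.

\section{Degrees of cables}\label{sec:cables}

Fix a link $L$ of period $m$ and an arbitrary diagram $F$ of $L$. By adding
kinks, we can represent $\overline{L}$ by a diagram $D$ in $\Ann$ with any
prescribed framing, in such a way that $\widetilde{D}$ is a diagram of $L$.
The constants implied by $O(n)$ below may depend on everything except $n$.

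\begin{lemma}\label{lemma:degree}
If the framing of $D$ is sufficiently large on every component, then
$$ \deg\,\br{D^n} \:\leq\:
\Big(w(D)+\frac{2c_-(F)}{m}\Big)\,n^2+O(n). $$
\end{lemma}

\begin{proof}
A positive kink on a component of $D$ adds at least one positive kink to each
component of $\widetilde{D}$ above it. So we may assume that the framing of
$\widetilde{D}$ is at least that of $F$ on every component. Add positive
kinks to $F$ to obtain a diagram $F'$ of the same framed link as
$\widetilde{D}$. Then $w(F')=w(\widetilde{D})=m\,w(D)$ and
$c_-(F')=c_-(F)$. Thus
\begin{equation}\label{eq:count}
c(F') \:=\: m\,w(D)+2c_-(F).
\end{equation}

An ambient isotopy from $\widetilde{D}$ to $F'$ carries the axis to some
curve. Put this curve in general position, and add kinks to make its writhe
zero. We obtain a diagram $F'\cup Y$ of $L\cup\alpha$. Let $F_{n,\ell}$ be
the result of replacing $F'$ by its $n$--cable and $Y$ by its $\ell$--cable,
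where $0\leq\ell\leq m-1$. Then $F_{n,\ell}$ and $E_\ell(D^n)$ represent the
same framed link. Hence their bigraded Khovanov homologies are isomorphic.

The number $N$ of crossings of $F_{n,\ell}$ that involve a copy of $Y$ is
$O(n)$, and $c(F_{n,\ell})=c(F')n^2+N$. At most $2N$ circles of the all--$A$
state of $F_{n,\ell}$ pass through these $N$ crossings. Every other circle is
either a copy of $Y$ without crossings or a circle of the all--$A$ state of
$(F')^n$. Therefore
$$ v_A(F_{n,\ell}) \:\leq\: 2N+\ell+n\,v_A(F') \:=\: O(n). $$
By (\ref{eq:top}), $\Kh(E_\ell(D^n))$ is supported in degrees
$b\leq c(F')n^2+O(n)$. The same bound therefore holds for the degree of
$\Lambda(g_\ell)$, where $g_\ell$ is the map associated to $D^n$. Proposition
\ref{prop:trace}, applied to $D^n$, now gives
$$ 2m-2+m\deg\,\br{D^n} \:\leq\: c(F')\,n^2+O(n). $$
Substituting (\ref{eq:count}) finishes the proof.
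\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ is $A$--adequate. Choose a framing of $\overline{L}$ that is
large enough for Lemma \ref{lemma:degree}, and is at least that of $G$ on
every component. Realize it by a diagram $D$ in $\Ann$ as above, and also by
a diagram $G'$ obtained from $G$ by adding positive kinks. Then $G'$ is
$A$--adequate, $w(G')=w(D)$, and $\br{(G')^n}=\br{D^n}$.

The leading coefficient in Lemma \ref{lemma:adequate} is nonzero in $R$.
Hence
$$ \deg\,\br{D^n} \:\geq\: c(G')\,n^2 \:=\: \big(w(D)+2c_-(G)\big)\,n^2. $$
Comparing with Lemma \ref{lemma:degree} as $n\to\infty$, we find that
$m\,c_-(G)\leq c_-(F)$. This is (a).

The mirror image of $L$ has period $m$, and its quotient is the mirror image
of $\overline{L}$. So (b) follows from (a). If $G$ is adequate and $F$ is
minimal, then adding (a) and (b) gives
$c(L)\geq m\,c(G)\geq m\,c(\overline{L})$.
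\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Choose a diagram $D$ of $\overline{K}$ as in Lemma \ref{lemma:degree}. The
colored Jones polynomials are given by
$$ S_n(\delta)\; J_{\overline{K}}(n+1,A^{-4}) \:=\:
\big((-1)^nA^{n^2+2n}\big)^{-w(D)}\,\br{S_n(D)}. $$
Here $\br{S_n(D)}$ is obtained from $S_n(z)$ by replacing each $z^i$ with
$\br{D^i}$. Only $i\leq n$ occur, and the coefficient of $n^2$ in Lemma
\ref{lemma:degree} is nonnegative by (\ref{eq:count}). So the bound of that
lemma also holds for $\br{S_n(D)}$. The highest term of $S_n(\delta)$ is
$\pm A^{2n}$. Thus
$$ \deg J_{\overline{K}}(n+1,A^{-4}) \:\leq\:
\frac{2c_-(F)}{m}\,n^2+O(n). $$
Setting $q=A^{-4}$ gives the bound on $d_-(n)$. The bound on $d_+(n)$ follows
by reflection.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $G$ be an adequate diagram, and let the axis meet the projection sphere
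in two points of its complement. The lift $\widetilde{G}$ has $m\,c_\pm(G)$
crossings of each sign. So both parts of Theorem \ref{thm:main} are sharp,
for every adequate link and every period. For an adequate knot diagram $G$,
one has $d_\pm(n)=\pm c_\pm(G)\,n^2/2+O(n)$ \cite{fkp}, and by Lemma
\ref{lemma:adequate} this remains true mod $2$. Thus Theorem
\ref{thm:slopes} is also sharp whenever $\widetilde{G}$ is a knot.
\end{example}

\begin{example}
Suppose that $m\geq 2$ is not divisible by $3$. The torus knot $T(3,2m)$ has
period $m$, and its quotient is the trefoil. Theorem \ref{thm:main} gives the
lower bound $3m$, and the actual crossing number is $4m$. The span of the
Jones polynomial is only $2m+1$. So the theorem would be false with the span
of the Jones polynomial of $L$ in place of $c(L)$.

The theorem can also be much stronger than the genus inequality. If
$\overline{K}$ is a twist knot with $c$ crossings, then $c(K)\geq mc$, while
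the inequality $g(K)\geq m\,g(\overline{K})=m$ does not involve $c$.
\end{example}

\begin{example}
Let $\beta$ be a braid whose closure is an adequate link with crossing number
$c$. We do not assume that any closed braid diagram of this link is adequate.
The closure of $\beta^m$ has period $m$, and its quotient is the closure of
$\beta$. So it has crossing number at least $mc$. In particular, every word
in the Artin generators that represents a conjugate of $\beta^m$ has length
at least $mc$.
\end{example}

\begin{example}
Suppose that a knot $K$ of period $m$ has some diagram with fewer than $m$
negative crossings. This holds, for instance, if $K$ is positive or almost
positive. By Theorem \ref{thm:main}(a), an $A$--adequate diagram of
$\overline{K}$ has no negative crossings. Thus, if the quotient of such a
knot is alternating, or more generally $A$--adequate, then it is a positive
knot.
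\end{example}

\end{document}
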